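# On sums of two continued fractions with factorially growing partial quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shulga showed that every $x\in[0,\frac1{k-1}]$ is a sum of two continued fractions with all partial quotients at least $k$, and asked whether the partial quotients can be made to tend to infinity. Gayfulin and Nesharim answered this with a linear rate of growth. We find the optimal order of growth for all $x$ outside a set of Hausdorff dimension zero: such an $x$ is a sum of two numbers satisfying
$$\log a_n\asymp n\log n .$$
On the other hand, the sums of two numbers with $a_n\ge (n!)^5$ form a set of Lebesgue measure zero. The proof turns the problem into a multivalued dynamical system in dimension three and applies a restricted projection theorem to it.

## 1. Introduction and main results

The study of sums of continued fractions with restricted partial quotients began in 1947, when Hall [8] showed that partial quotients up to $4$ suffice to represent every real number modulo $1$ as a sum of two terms. Cusick [3] considered the opposite restriction. Writing $a_n(x)$ for the $n$th partial quotient of $x$, let
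$$S(k)=\{x\in[0,1]: a_n(x)\ge k \text{ whenever } a_n(x) \text{ is defined}\}.$$
He proved that $S(2)+S(2)=[0,1]$ and conjectured that $S(k)+S(k)$ is a null set for $k\ge3$. Sums of more copies were treated by Cusick and Lee [4] and by Astels [1].

Shulga [14] disproved this conjecture with an algorithm showing that $S(k)+S(k)\supseteq[0,\frac1{k-1}]$. In his numerical examples the partial quotients grow quickly. He therefore asked whether both summands can always be taken in Good's set $\{a_n\to\infty\}$, which has Hausdorff dimension exactly $1/2$ [7].

Gayfulin and Nesharim [6] proved that for every irrational $x$ both summands produced by the algorithm satisfy $a_n\ge n$. They also found an $x$ for which both satisfy $a_n<5n$. Thus the algorithm itself guarantees only linear growth, and it remains to ask what the best decomposition of $x$ can achieve.

We show that the answer is factorial growth. Let $S_!(k)$ be the set of irrational $\beta\in S(k)$ for which there is a $C>1$ with
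$$(n!)^{1/C}\le a_n(\beta)\le (n!)^{C}\qquad\text{for all } n\ge2 .$$

**Theorem 1.1.** *For every $k\ge2$,*
$$\dim_{\mathrm H}\Big(\big[0,\tfrac1{k-1}\big]\setminus\big(S_!(k)+S_!(k)\big)\Big)=0 .$$

Such a decomposition therefore exists almost everywhere not only for Lebesgue measure, but for every measure that gives no mass to sets of dimension zero. Examples are the natural measures on the middle-third Cantor set and on the continued fractions with partial quotients $1$ and $2$. We also get a statement about every real number.

**Corollary 1.2.** *If $E\subset\mathbb R$ has positive Hausdorff dimension, then $\mathbb Z+S_!(2)+S_!(2)+E=\mathbb R$.*

A short covering argument shows that the order $n\log n$ of $\log a_n$ cannot be raised, even if one asks only for a set of positive measure.

**Proposition 1.3.** *Let $C>4$. The sums of two irrational numbers that both satisfy $a_n\ge(n!)^C$ for all large $n$ form a set of Lebesgue measure zero.*

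We do not prove that the exceptional set in Theorem 1.1 contains no point other than $0$; see Section 6.

The proof has two parts. First we move a set of small positive dimension through a three-dimensional space of states until it has dimension $5/2$ on a positive proportion of scales. Then we use those scales to make the partial quotients grow. Raising dimension by restricted projections is an idea from effective equidistribution, as in Lindenstrauss, Mohammadi and Wang [11]. Our estimate for anisotropic boxes is in the spirit of the multislicing of Bénard and He [2], and we use the local entropy averages of Hochman and Shmerkin [9]. The projection theorem we need goes back to [10, 13], and we quote it from Gan, Guo and Wang [5].

Section 2 sets up the dynamical system and collects three lemmas on measures. Section 3 contains the main construction. Theorem 1.1 and Corollary 1.2 are deduced in Section 4, and Proposition 1.3 is proved in Section 5. Section 6 lists open problems.

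## 2. Preliminaries

### States and moves

Let $p_n/q_n=[a_1,\dots,a_n]$ and $s_n/t_n=[b_1,\dots,b_n]$, with the usual values $1/0$ and $0/1$ for $n=-1,0$. We merge the partial quotients into one word of *digits*
$$d_0,d_1,d_2,d_3,\ldots=a_1,b_1,a_2,b_2,\ldots$$
For $x\in\mathbb R$ put $\Phi_{i,j}=xq_it_j-p_it_j-s_jq_i$ and
$$e_{2n}=(-1)^n\Phi_{n,n},\qquad e_{2n+1}=(-1)^n\Phi_{n+1,n}.$$
Then $e_{-2}=0$, $e_{-1}=1$ and $e_0=x$. The number $e_m$ depends only on $x$ and $d_0,\dots,d_{m-1}$. It is an affine function of $x$ with slope $\pm qt$, where $q,t$ are the two current denominators. We call $h_m=\log(qt)$ the *height* of the word, so that
$$\log d_m\le h_{m+1}-h_m\le\log(d_m+1).$$

**Lemma 2.1.** *With $\sigma_m=(-1)^m$, for all $m\ge0$ we have*
$$d_m\,e_{m-1}e_m=1+\sigma_m\,(e_{m-1}e_{m+1}-e_{m-2}e_m).\tag{2.1}$$

*Proof.* The bilinear form $xqt-pt-sq$ has determinant $-1$. Hence
$$\Phi_{i-1,j-1}\Phi_{i,j}-\Phi_{i-1,j}\Phi_{i,j-1}=-(-1)^{i+j}.$$
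For $m=2n$ take $i=j=n$ and substitute $\Phi_{n-1,n}=\Phi_{n+1,n}-d_m\Phi_{n,n}$. For $m=2n+1$ take $i=n+1$, $j=n$ and substitute $\Phi_{n+1,n-1}=\Phi_{n+1,n+1}-d_m\Phi_{n+1,n}$. ∎

Suppose that $e_{m-1},e_m>0$. By (2.1), as $d_m$ runs through $\mathbb Z$, the ratio $z_m=e_{m+1}/e_m$ runs through one class $u_m\in\mathbb R/\mathbb Z$. The *state* of $x$ at time $m$ is
$$(r_m,y_m,u_m)\in\mathbb R\times(\mathbb R/\mathbb Z)^2,\qquad r_m=-\log e_m,\quad y_m=e_{m-1}/e_m \bmod 1 .$$
We call $r_m$ the *level*. A *move* is a choice of $z>0$ with $z\equiv u_m \pmod 1$. It determines $d_m$, and by (2.1) it changes the state according to
$$(r,y,u)\longmapsto\Big(r-\log z,\ \ \frac1z,\ \ y+\sigma_m\frac{e^{2r}}{z}\Big).\tag{2.2}$$
If $e_{m-2},e_{m-1}\in[0,1]$ and $e_m,e_{m+1}\le\frac12$, then (2.1) also gives
$$\tfrac12\,e^{r_{m-1}+r_m}\le d_m\le\tfrac32\,e^{r_{m-1}+r_m}.\tag{2.3}$$
So our task is to make the level grow. For irrational $x$, Shulga's algorithm always takes the digit giving the least positive $e_{m+1}$, that is, the move with $0<z<1$. We call the move with $1<z\le2$ *idle*.

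A sequence of moves extends smoothly to nearby states if each $z$ varies continuously with $u$. To a tangent vector $(\dot r,\dot y,\dot u)$ at time $i$ we attach the quadratic form
$$Q_i(s,t)=\dot u\,s^2-2\dot r\,st-\sigma_ie^{-2r_i}\dot y\,t^2 .$$
In the next lemma time is counted from an arbitrary moment, and the signs $\sigma_i$ alternate.

**Lemma 2.2.** *Along moves $z_0,\dots,z_{n-1}$ we have $Q_n=\pm Q_0\circ W$, where*
$$W=W_0\cdots W_{n-1},\qquad W_i=\begin{pmatrix}e^{r_{i+1}}&-\sigma_ie^{-r_i}\\ e^{r_i}&0\end{pmatrix},\qquad \det W=\pm1 .$$
*Suppose that $\Lambda$ is large, $1\le n\le\Lambda$, all $r_i\ge\frac34\Lambda$ and all $z_i\le e^{\Lambda/10}$. Put $Z_n=2(r_1+\dots+r_n)$. Then $W(1,0)^T=\lambda(1,\xi)^T$, where*
$$\lambda^2=e^{Z_n}\big(1+O(e^{-\Lambda})\big),\qquad \xi=z_0\big(1+O(e^{-\Lambda})\big).$$
*In particular $\dot u_n=\pm\lambda^2Q_0(1,\xi)$.*

*Proof.* The derivative of (2.2) sends $(\dot r,\dot y,\dot u)$ to
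$$\Big(\dot r-\frac{\dot u}z,\ \ -\frac{\dot u}{z^2},\ \ \dot y+\sigma\frac{e^{2r}}z\Big(2\dot r-\frac{\dot u}z\Big)\Big).$$
Comparing the three coefficients gives $Q_{i+1}=-\sigma_iQ_i\circ W_i$. Moreover,
$$W_i\binom1{\xi'}=e^{r_{i+1}}\omega\binom{1}{z_i/\omega},\qquad \omega=1-\sigma_ie^{-r_i-r_{i+1}}\xi' .\tag{2.4}$$
Start from $\xi'=0$ and apply this for $i=n-1,\dots,0$. Each $\omega$ is $1+O(e^{-1.4\Lambda})$, and the estimates follow. ∎

### Three lemmas on measures

For a large integer $J$ and integers $J\le j<2J$, define $\pi_j:\mathbb R^3\to\mathbb R$ by
$$\pi_j(P)=P_1+\tfrac jJP_2+\big(\tfrac jJ\big)^2P_3 .$$
We write $\mathbb E_j$ for the average over these $j$. A *slab* is a set $\{i/J\le\pi_j<(i+1)/J\}$ with $i\in\mathbb Z$. Up to a fixed linear change of variables, the following is the case $n=3$, $m=1$ of [5, Theorem 2.1].

> Let $0<s<1$ and $\epsilon>0$. Let $\mu$ be a finite measure on a fixed ball of $\mathbb R^3$ with $\mu(B(p,t))\le At^s$ for all $p$ and $t$. If $\mu$-almost every point lies in at least $J^{1-\epsilon}$ members of a family of slabs, then the family has $\gg_{s,\epsilon}\mu(\mathbb R^3)A^{-1}J^{1+s-O(\sqrt\epsilon)}$ members.

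**Lemma 2.3.** *Let $\mu$ be a probability measure on $[0,1]^3$ with $\mu(B(p,t))\le e^{-D}Jt$ for $1/J\le t\le1$. Let $H_j$ be the Shannon entropy of $\pi_j\mu$ for the partition into intervals of length $1/J$. Then $\mathbb E_jH_j\ge D-o(\log J)$, uniformly in $\mu$ and $D$.*

*Proof.* We have $D\le\log J+O(1)$. Smoothing $\mu$ at scale $1/J$ changes $H_j$ by $O(1)$ and gives $\mu(B(p,t))\ll e^{-D}Jt^s$ for all $t>0$ and $0<s<1$.

Fix $\eta>0$ and call a slab heavy if its mass exceeds $e^{-D}J^\eta$. There are at most $e^DJ^{1-\eta}$ heavy slabs. Suppose that their total mass, averaged over $j$, is at least $2J^{-\epsilon}$. Then the points lying in at least $J^{1-\epsilon}$ heavy slabs have mass at least $J^{-\epsilon}$. The quoted theorem, applied to the restriction of $\mu$ to these points, gives $\gg e^DJ^{s-O(\sqrt\epsilon)}$ heavy slabs. This is impossible for $s$ close to $1$, $\epsilon$ small and $J$ large. Hence $\mathbb E_jH_j\ge(1-2J^{-\epsilon})(D-\eta\log J)-O(1)$. ∎

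Let $F$ be large. We call a probability measure $\nu$ on $\mathbb R$ *$F$-smooth* if
$$|\widehat\nu(t)|\le F^{-1/10}\qquad\text{for } F\le|t|\le F^4 .$$
The next lemma is a standard average over a cone; compare [12].

**Lemma 2.4.** *Let $J\ge F^4$, and let $\mu$ be a probability measure on $[0,1]^3$ with $\mu(B(p,t))\ll F^{1/20}t^{5/2}$ for $t\ge F^{-4}$. Then $\pi_j\mu$ is $F$-smooth for all but $O(JF^{-1/4})$ values of $j$.*

*Proof.* For $F\le R\le F^4$ let $I_j=\{t(1,j/J,j^2/J^2):R\le t\le2R\}$. Since $\mu$ has bounded support, $\widehat\mu$ equals its convolution with a fixed Schwartz function. So
$$\sup_{I_j}|\widehat\mu|^2\ll\int|\widehat\mu(\zeta)|^2\big(1+\operatorname{dist}(\zeta,I_j)\big)^{-100}d\zeta .$$
As $\operatorname{dist}(I_j,I_{j'})\gg R|j-j'|/J$ and $J\ge R$, the average of the weight over $j$ is $\ll R^{-1}(1+|\zeta|/R)^{-50}$. The usual energy estimate now gives
$$\mathbb E_j\sup_{I_j}|\widehat\mu|^2\ll R^{-1}\cdot R^3\sup_p\mu(B(p,1/R))\ll F^{1/20}R^{-1/2}.$$
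Sum over $R=F,2F,4F,\dots$ and apply Markov's inequality. ∎

The last lemma is the source of the factorial rate. It exploits the divergence of $\sum1/l$.

**Lemma 2.5.** *Let $\nu$ be $F$-smooth, $K\le F^{1/100}$ and $2\le M\le\log K$. Let $\zeta\in[0,1]$, $F^2/2\le |A|\le2F^3$ and $\varphi_1,\dots,\varphi_K\in\mathbb R$. For all $\tau$ outside a set of $\nu$-measure $O(M/\log K)$ there is an $l\in\{1,\dots,K\}$ with*
$$\varphi_l+\frac{A\tau}{(\zeta+l)^2}\in\Big[\frac{1.1}{Ml},\frac{1.9}{Ml}\Big]\pmod 1 .\tag{2.5}$$

*Proof.* Fix a smooth $\psi\ge0$ with integral $1$ and support in $[1.1,1.9]$. The function $\psi_l(u)=\sum_{n\in\mathbb Z}\psi(Ml(u+n))$ has Fourier coefficients $c_l(h)=\widehat\psi(h/(Ml))/(Ml)$, and $\sum_h|c_l(h)|\ll1$. Put
$$\Psi(\tau)=\sum_{l\le K}\psi_l\Big(\varphi_l+\frac{A\tau}{(\zeta+l)^2}\Big),\qquad \Psi_0=\sum_{l\le K}\frac1{Ml}\asymp\frac{\log K}M .$$
By Chebyshev's inequality it suffices to show that $\int|\Psi-\Psi_0|^2d\nu\ll(\log K)/M$.

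The frequencies $|h|>K^2$ contribute $O(1/K)$ to $\Psi$, so we drop them and expand the square. By smoothness, the total contribution is $O(K^2F^{-1/10})=O(1)$, apart from the terms with
$$\Big|\frac{h}{(\zeta+l)^2}-\frac{h'}{(\zeta+l')^2}\Big|<\frac2F,\qquad 0<|h|,|h'|\le K^2 .$$
By symmetry take $l\le l'$. In such a term $h/h'$ is within $8K^2/F$ of $\big(\frac{\zeta+l}{\zeta+l'}\big)^2$. Hence the pair $(l,l')$ determines the reduced form $g/g'$ of $h/h'$. It satisfies $1\le g\le g'\le K^2$ and $g/g'\asymp(l/l')^2$. The contribution of this pair is at most
$$\sum_{t\ne0}|c_l(tg)\,c_{l'}(tg')|\ll\frac1{Mlg'} .$$
It remains to show that $\sum1/(lg')\ll\log K$, the sum being over the pairs that occur.

Suppose that two pairs $(l,l')$ and $(l_1,l_1')$ give the same fraction. Then $l-l_1=\sqrt{g/g'}\,(l'-l_1')+O(K^4/F)$, so the integer $g'(l-l_1)^2-g(l'-l_1')^2$ vanishes. If the pairs are distinct, this forces $g=a^2$ and $g'=b^2$, and $l-l_1$ is a nonzero multiple of $a$. For each fraction set aside the pair with the least $l$. The remaining pairs contribute
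$$\ll\sum_{a\le b}\frac{\log K}{ab^2}\ll\log K .$$
The pairs set aside correspond one-to-one to their fractions. For them, the inequality of arithmetic and geometric means together with $g/g'\asymp(l/l')^2$ gives
$$\frac1{lg'}\ll l^{-1/2}\,l'^{-3/2}+g^{-3/4}\,g'^{-5/4}.$$
Summing the first term over $l\le l'\le K$ and the second over $g\le g'\le K^2$ gives $O(\log K)$. ∎

## 3. The main construction

We say that a word of length $m$ *has level $\Lambda\pm c$ at $x$* if $e_i(x)>0$ and $|r_i(x)-\Lambda|\le c$ for $i=m-2,m-1,m$.

**Proposition 3.1.** *For every $\alpha\in(0,1)$ there is a $C_0$, and then for every $B\ge2$ there is a $C_1$, such that the following holds for all large $\Lambda$, with*
$$L=C_1\Lambda^2/\log\Lambda .$$
*Let a word of length $m$ have level $\Lambda\pm10$ at every point of a set $X$ with $|X|\ge e^{\alpha L}$. Suppose that the values $e_m(x)$, $x\in X$, are pairwise at least $e^{-L}$ apart. Then the word has an extension of level $B\Lambda\pm5$ at some $x\in X$, such that:*

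1. *every new digit satisfies $\Lambda\le\log d\le4B\Lambda$;*
2. *there are at least $\Lambda/\log\Lambda$ new digits;*
3. *the height increases by at most $C_0L$.*

The proof occupies this section. We may assume that $|X|=\lceil e^{\alpha L}\rceil$.

**Parameters.** We first choose a large integer $N$ and then small numbers $\kappa,\delta$, all depending only on $\alpha$. We require that $1/\kappa\ge2$ is an integer and that $N\delta\le1/100$. Given $B$, we choose a small $\varepsilon$, and last of all $C_1$. Then $\Lambda\to\infty$. Implied constants may depend on these parameters unless we call them absolute. Note that $\Lambda=o(L)$ and $L/\Lambda=o(\Lambda)$.

Let $v\sim\kappa\delta\Lambda/400$ be the logarithm of an integer, and call its nonnegative multiples *mesh points*. Put
$$f=100v,\qquad w=4f/\kappa\sim\delta\Lambda,\qquad F=e^f,\qquad J=e^w\ge F^8 .$$
Let $\Delta\sim\alpha L/300$ be a multiple of $w$, and put $n=\lfloor\Delta/(2\Lambda)\rfloor$ and $\rho_*=(N+11)\Delta$.

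### Raising the dimension

A *round* with parameter $j\in[J,2J)$ consists of the move with $j<z\le j+1$, followed by $n-1$ idle moves. Each point of $X$ makes these moves from its own state. During the first $N$ rounds all levels lie between $(1-N\delta-o(1))\Lambda$ and $\Lambda+10$. So in each of these rounds the quantity $Z=Z_n$ of Lemma 2.2 satisfies
$$\Delta-N\delta L-o(L)\le Z\le\Delta+o(L).\tag{3.1}$$

Suppose that fewer than $N$ rounds have been made, with given parameters. Group the points of $X$ by the cube of side $e^{-4\Lambda}$ containing their state. In each group fix a state $(r_\circ,y_\circ,u_\circ)$ and use the local coordinates
$$P=\big(u-u_\circ,\ -2J(r-r_\circ),\ -\sigma J^2e^{-2r_\circ}(y-y_\circ)\big),$$
where $\sigma$ is the current sign. These coordinates distort distances by $e^{O(\Lambda)}$. The form attached to a tangent vector $\dot P$ is given by
$$Q(1,t)=\dot P_1+\frac tJ\dot P_2+\chi\frac{t^2}{J^2}\dot P_3,\qquad \chi=e^{2(r_\circ-r)}=1+O(e^{-4\Lambda}).\tag{3.2}$$

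For a mesh point $\rho$, let $\mathcal P_\rho$ be the partition into cubes of side $e^{-\rho}$ in the coordinates $P$. These partitions are nested. Call a subset of a group *uniform* if, for each mesh point $\rho\le\rho_*$, all cubes of $\mathcal P_\rho$ that meet it contain equally many of its points. Dyadic pigeonholing, from the finest scale to the coarsest, finds in any subset of a group a uniform subset of relative size at least $L^{-O(\rho_*/v)}=e^{-O(\Lambda)}$. By repeating this we split $X$ into $e^{O(\Lambda)}$ uniform sets, which we call *pieces*.

Give a piece the uniform probability measure, and let $H(\rho)$ be the entropy of $\mathcal P_\rho$. Every cube of $\mathcal P_\rho$ that meets the piece has mass $e^{-H(\rho)}$, and the slopes of $H$ lie in $[0,3]$.

A *window* is an interval $[a,a+w]\subset[10\Delta,\rho_*]$ with $a\in w\mathbb Z$. It is *thick* if it contains a mesh point $b\le a+w-4f$ such that
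$$H(b+s)-H(b)\ge\tfrac52s\qquad\text{for all mesh points } s\le4f .\tag{3.3}$$
In each thick window we fix one such $b$ and call it the *base*. A piece is *rich* if it has at least $\kappa L/w$ thick windows.

**Lemma 3.2.** *Take a piece that is not rich, and let $\rho=i\Delta$ with an integer $10\le i\le N+10$. Let $\mathcal P'_j$ partition the piece by the cube of side $e^{-\rho}$ containing the state after one more round with parameter $j$. Then*
$$\mathbb E_jH(\mathcal P_j')\ge\tfrac13H(\rho-\Delta)+\tfrac4{15}H(\rho)+\tfrac25H(\rho+\Delta)-C(\kappa+N\delta)L-o(L),$$
*where $C$ is absolute.*

*Proof.* **Step 1: the atoms of $\mathcal P'_j$.** After a move of the round, $1/z$ lies in a known interval of length at most $1/2$. So the new coordinate $y$ determines $z$, and (2.2) can be inverted. The inverse is $e^{3\Lambda}$-Lipschitz on the states that occur. The first two derivatives of the move are also at most $e^{3\Lambda}$.

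Let $x,\tilde x$ lie in one atom of $\mathcal P_j'$. Going backwards, we see that their states are $O(e^{-\rho+1.5\Delta})$-close throughout the round. Hence linearizing the round along the orbit of $x$ causes an error of at most $e^{-2\rho+5\Delta}\le e^{-\rho}$. If $Q$ is the form attached to the difference of the two initial states, it follows that $Q\circ W$ has coefficients $O(e^{-\rho})$.

We have $W^{-1}(1,\xi)^T=\lambda^{-1}(1,0)^T$ and $\|W^{-1}\|=\|W\|\le e^{Z/2+O(\Lambda)}$. So the polynomial $q(t)=Q(1,t)$ satisfies
$$|q(\xi)|\le e^{-\rho-Z+O(\Lambda)},\qquad |q'(\xi)|\le e^{-\rho+O(\Lambda)},\qquad |q''|\le e^{-\rho+Z+O(\Lambda)}.\tag{3.4}$$
In particular, an atom of $\mathcal P'_j$ meets only $e^{o(L)}$ cubes of $\mathcal P_{\rho-\Delta}$.

Each move is discontinuous only at $u=0$. We may therefore cut every cube of $\mathcal P_{9\Delta}$ into at most $2^n$ parts, on each of which all the $r_i$ and $z_i$ of the round vary by at most $e^{-7\Delta}$. Call the resulting partition $\mathcal L_j$. By (2.4), $\xi$ and $\chi$ vary by at most $e^{-3\Delta}$ on each part. Freeze their values on each part and put
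$$V=P_1+\frac\xi JP_2+\chi\frac{\xi^2}{J^2}P_3,\qquad V'=P_2+2\chi\frac\xi JP_3 .$$

Write $[V]_\rho$ for the partition by $\lfloor e^\rho V\rfloor$, and let $\mathcal A_j=\mathcal P_{\rho-\Delta}\vee\mathcal L_j$. By (3.1), (3.2) and (3.4),
$$H(\mathcal P_j')\ge H\big(\mathcal A_j\vee[V]_{\rho+\Delta}\vee[V']_\rho\big)-N\delta L-o(L).$$
By the chain rule, the entropy on the right is at least
$$H(\rho-\Delta)+\underbrace{H\big([V]_\rho\vee[V']_\rho\mid\mathcal A_j\big)}_{\mathrm I_j}+\underbrace{H\big([V]_{\rho+\Delta}\mid\mathcal P_\rho\vee\mathcal L_j\big)}_{\mathrm{II}_j}-O(1).\tag{3.5}$$

**Step 2: the term $\mathrm I_j$.** The kernel of $(V,V')$ is the line spanned by the polynomial $(t-\xi)^2$. Take three distinct values of $j$ and condition on the join of their partitions $\mathcal A_j$. The three values of $\xi$ are at least $1/2$ apart. So the three kernels are the axes of a coordinate system with distortion $e^{O(\Lambda)}$, and each pair $(V,V')$ records two of its three coordinates. Shearer's inequality shows that the three terms $\mathrm I_j$ add up to at least $2(H(\rho)-H(\rho-\Delta))-O(\Lambda)$. Averaging over triples gives
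$$\mathbb E_j\mathrm I_j\ge\tfrac23\big(H(\rho)-H(\rho-\Delta)\big)-o(L).\tag{3.6}$$

**Step 3: the term $\mathrm{II}_j$.** Let $a$ run over the left ends of the windows in $[\rho,\rho+\Delta]$. Since $\xi=j+O(1)$, the difference $V-\pi_j(P)$ varies by $O(e^{-a-w})$ on each atom of $\mathcal P_a\vee\mathcal L_j$. The chain rule gives
$$\mathrm{II}_j\ge\sum_aH\big([\pi_j]_{a+w}\mid\mathcal P_a\vee\mathcal L_j\big)-O(\Delta/w).$$
Removing $\mathcal L_j$ from the conditions changes the sum by at most $O(\Delta/w)$ plus
$$\sum_aI(\mathcal P_{a+w};\mathcal L_j\mid\mathcal P_a)\le H(\mathcal L_j\mid\mathcal P_\rho)\le n,$$
where $I$ is mutual information. Hence
$$\mathrm{II}_j\ge\sum_aH\big([\pi_j]_{a+w}\mid\mathcal P_a\big)-o(L).$$

Suppose that $[a,a+w]$ is not thick. A mesh point minimizing $H(s)-\frac52s$ on this window must then exceed $a+w-\kappa w$. As $H$ has slope at most $3$, every mesh point $s$ of the window satisfies $H(a+w)-H(s)\le\frac52(a+w-s)+\kappa w$. Consequently
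$$H(s)-H(a)+(a+w-s)\ge\tfrac25\big(H(a+w)-H(a)\big)-\kappa w .$$
Thus the rescaled measure on any cube of $\mathcal P_a$ satisfies the hypothesis of Lemma 2.3 with $D=\frac25(H(a+w)-H(a))-2\kappa w$.

The thick windows account for at most $3\kappa L$ of the increase of $H$. Therefore
$$\mathbb E_j\mathrm{II}_j\ge\tfrac25\big(H(\rho+\Delta)-H(\rho)\big)-5\kappa L-o(L).$$
Together with (3.5) and (3.6), this proves the lemma. ∎

Because $\frac25>\frac13$, the rounds push entropy towards coarse scales. There is only limited room for it there, which gives the next lemma.

**Lemma 3.3.** *For suitable $N,\kappa,\delta$ depending only on $\alpha$, some sequence of fewer than $N$ rounds leads to a rich piece.*

*Proof.* Suppose not. Let $\mathcal H_t(i)$ be the entropy, at scale $e^{-i\Delta}$, of the state of a uniformly chosen point of $X$ after $t$ rounds, averaged over the parameters of the rounds. Passing to the pieces and their coordinates changes entropies by $O(\Lambda)$. So for $t<N$ and $10\le i\le N+10$, Lemma 3.2 gives
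$$\mathcal H_{t+1}(i)\ge\tfrac13\mathcal H_t(i-1)+\tfrac4{15}\mathcal H_t(i)+\tfrac25\mathcal H_t(i+1)-C(\kappa+N\delta)L-o(L).$$
The initial levels $-\log e_m(x)$ are $e^{-L}$-separated. Hence $\mathcal H_0(i)\ge\alpha L-O(1)$ for $i\ge301/\alpha$.

Consider the random walk started at $10$ with steps $-1,0,1$ of probabilities $\frac13,\frac4{15},\frac25$. It tends to $+\infty$, and it never visits $9$ with probability $1-\frac{1/3}{2/5}=\frac16$. Choose $N$ so that, with probability at least $\frac17$, it avoids $9$ and is at least $301/\alpha$ at time $N$. Iterating the inequality, we get
$$\mathcal H_N(10)\ge\alpha L/7-CN(\kappa+N\delta)L-o(L).$$
But the space of states has dimension three, so $\mathcal H_N(10)\le30\Delta+o(L)=\alpha L/10+o(L)$. This is a contradiction when $\kappa$ and $\delta$ are small. ∎

### Raising the level

From now on we work with a rich piece and restart the clock at $0$. As before, $Z_i=2(r_1+\dots+r_i)$.

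Let $b$ be a base. By (3.3), the rescaled measure on each cube of $\mathcal P_b$ satisfies the hypothesis of Lemma 2.4, since $e^{3v}\le F^{1/20}$. There are $O(L/w)$ bases. We can therefore fix one $j$ such that, for every base $b$, all but a proportion $O(F^{-1/5})$ of the points lie in cubes of $\mathcal P_b$ whose rescaled measure has an $F$-smooth image under $\pi_j$.

The first move will be $z_0=j+O(1)$. All sequences of moves below have length less than $\Lambda$ and satisfy
$$e^{-2w}\le z_i\le e^{2w},\qquad 0.78\Lambda\le r_i\le(B+1)\Lambda.\tag{3.7}$$

**Lemma 3.4.** *Let $x$ make such moves $z_0,\dots,z_i$, and let $\tilde x$ lie in the same cube of $\mathcal P_\rho$, where $\rho\ge Z_i+\Lambda$. Then $\tilde x$ can follow $x$ with moves differing from these by $O(e^{-\Lambda})$. Their levels differ by at most $e^{-\Lambda/2}$ up to time $i+1$, and*
$$u_{i+1}(\tilde x)\equiv u_{i+1}(x)\pm e^{Z_{i+1}}\Big(\pi_j\big(P(\tilde x)-P(x)\big)+O(e^{-\rho}/J)\Big)\pmod 1 ,$$
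*where the sign depends only on $i$.*

*Proof.* Continue the moves along the segment joining the two initial states. As long as all levels up to time $i+1$ have changed by at most $e^{-\Lambda/2}$, Lemma 2.2 and (3.2) give $|\dot z_l|\ll e^{Z_l-\rho}\le e^{-\Lambda}$ for $l\le i$. Since $\dot r_{l+1}=\dot r_l-\dot z_l/z_l$, the levels have in fact changed by $O(\Lambda e^{2w-\Lambda})$, which is much smaller. So these bounds hold along the whole segment, and on it $Z_{i+1}$ varies by $o(1/J)$. Now integrate the formula for $\dot u_{i+1}$ in Lemma 2.2, using $\xi=j+O(1)$. ∎

We choose moves cube by cube. At time $i$ the piece is divided into cubes, each taken from some $\mathcal P_\rho$ with $Z_i+\Lambda\le\rho\le Z_i+\Lambda+2v$ at all its points. The move is chosen for one representative of the cube, and the other points follow it as in Lemma 3.4. The cube is then subdivided for time $i+1$, and each part inherits the decisions made so far. A change of representative alters the levels and the $Z_i$ by exponentially small amounts, which we ignore.

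**Attempts.** Put
$$K=\lfloor\exp(\Lambda^{1/10})\rfloor,\qquad M=\Lambda^{1/20},\qquad \Omega=\bigcup_{b\text{ a base}}[b+2f,\,b+3f],\qquad Y_i=Z_i+2r_i .$$
A cube with $Y_i\in[b+2f,b+3f]$ may make an *attempt* at $b$, as follows.

Since $b\ge Z_i+2r_i-3f>Z_i+\Lambda+2v$, the cube is a union of cubes $U\in\mathcal P_b$. In each $U$ choose a point $x_U$. Let $\zeta\in[0,1)$ represent $u_i(x_U)$, and put $\tau(x)=e^b\pi_j(P(x)-P(x_U))$. By Lemma 3.4, the move $\zeta+l$ with $1\le l\le K$ would give
$$u_{i+1}(x)\equiv\varphi_l+\frac{A\tau(x)}{(\zeta+l)^2}+O(F^3/J)\qquad(x\in U).$$
Here $\varphi_l$ and $A=\pm e^{Y_i(x_U)-b}$ do not depend on $x$, and $F^2/2\le|A|\le2F^3$.

Cut $U$ into cubes of $\mathcal P_{b+w}$. On each of them $A\tau$ varies by $O(F^3/J)=o(1/(MK))$. If such a cube contains a point satisfying (2.5) for some $l$, we make the move $\zeta+l$ on that cube. All its points then have $u_{i+1}\in[\frac1{Ml},\frac2{Ml}]$, and we take this value as the next move. This is a *success*, and it gives
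$$r_{i+2}=r_i+\log M+O(1).\tag{3.8}$$
On the other cubes we make one idle move and record a *failure*. In both cases $b+w\le Z_{i+1}+\Lambda$, so the subdivision is compatible with the rule above.

Since $Y_i$ increases by more than $\Lambda$ at each move, a point makes at most one attempt at each base $b$. The points that do so form a union of whole cubes of $\mathcal P_b$. By Lemma 2.5 and the choice of $j$, the proportion of points that fail at $b$ is $O(\Lambda^{-1/20})$. Summing over the bases, we find that for any schedule of attempts
$$\text{some point } x \text{ of the piece has only } o(\Lambda/\log\Lambda) \text{ failures.}\tag{3.9}$$

**The schedule.** It remains to make $Y_i$ fall in $\Omega$ often. Let $\Omega'$ be the union of the middle thirds of the intervals of $\Omega$. It lies in $[10\Delta,\rho_*]$ and has measure at least $\kappa^2L/12$. Put
$$T=\big\lfloor\varepsilon\sqrt{\Lambda/\log\Lambda}\big\rfloor,\qquad T'=\lceil T/\varepsilon^3\rceil,\qquad c=\frac{\kappa^2}{30(N+11)} .$$
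Cut $[10\Delta,\rho_*]$ into blocks of length $T\Lambda$. In at least $\kappa^2L/(24T\Lambda)$ of them, $\Omega'$ has density at least $c$. From these we select
$$\gg\kappa^2L/(BT'\Lambda)\tag{3.10}$$
blocks at mutual distances at least $10BT'\Lambda$. The implied constant is absolute.

After the first move we treat the selected blocks in increasing order. For a block with left end $a$ we do the following.

1. Make idle moves until the current values $Z$ and $r$ satisfy $Z+2rT'\ge a$. By the spacing of the blocks, this inequality is false when we begin. So we stop with $Z+2rT'\le a+3r$. In the next two steps $Z$ and $r$ keep these values.

2. By averaging, choose $\theta\in[0,2r)$ such that at least $cT/(3B)$ of the numbers $a-\theta+2rl$, $1\le l\le T$, lie in $\Omega'$. Define $s\in[0,3r/T']$ by $Z+2(r-s)T'=a-\theta$. Make the move with $e^s<z\le e^s+1$, and then $T'-1$ idle moves.

3. At each of the next $T$ times, unless an attempt is in progress, start one if $Y_i\in\Omega$. Otherwise make an idle move.

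We stop when the blocks are exhausted, or as soon as, with no attempt in progress, the level is below $0.8\Lambda$ or at least $B\Lambda+1$. Then (3.7) holds and $Z_i\le\rho_*+o(L)$ throughout. In particular, there are $O(\Lambda/\log\Lambda)$ moves.

At the $l$th time of step 3, if no attempt is in progress, then
$$Y_i=a-\theta+2rl+O\big(T'^2+sT+T^2\log M+T\log K\big)$$
with an absolute constant. The four error terms come from the idle moves, the move $e^s$, the gains (3.8), and the temporary drops of the level inside attempts. Their sum is $O(B\varepsilon^2\Lambda)+o(\Lambda)$, again with an absolute constant, so it is less than $f/3$ if $\varepsilon$ is small. Each completed block therefore contains at least $cT/(6B)$ attempts.

*End of the proof of Proposition 3.1.* Take $x$ as in (3.9). After the first move its level is at least $0.9\Lambda$. All its idle moves together cost $o(\Lambda)$, and the gains it misses through failures also total $o(\Lambda)$.

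Each success gains at least $\frac1{30}\log\Lambda$. The loss in step 2 is $s\ll B\varepsilon T\log\Lambda$, with an absolute constant. So if $\varepsilon$ is small, the level of $x$ at any time after $g$ completed blocks is at least
$$0.9\Lambda+g\cdot\frac{cT\log\Lambda}{200B}-o(\Lambda).$$
In particular it never falls below $0.8\Lambda$. If all the blocks were completed, then by (3.10) the middle term would be $\gg c\kappa^2\varepsilon^3B^{-2}C_1\Lambda$, with an absolute constant. We choose $C_1$ so that this exceeds $2B\Lambda$. Then $x$ must stop at a level $r\ge B\Lambda+1$.

Finally make the move with $e^{r-B\Lambda}<z\le e^{r-B\Lambda}+1$, followed by two idle moves. The word now has level $B\Lambda\pm5$ at $x$.

Property 1 follows from (2.3) and the bounds on the levels. Property 2 holds because only successes raise the level, each by less than $\frac1{10}\log\Lambda$. By (2.3), the height has increased by at most $N\Delta+\rho_*+o(L)$, so property 3 holds with $C_0=2N+12$. ∎

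## 4. Proof of the main results

*Proof of Theorem 1.1.* The set $S_!(k)$ is a countable union of compact sets, and so is $S_!(k)+S_!(k)$. Hence the exceptional set is Borel. Suppose that it has positive dimension. By Frostman's lemma it contains a compact set $E$ of irrational numbers carrying a probability measure $\nu$ with $\nu(I)\ll|I|^{3\alpha}$ for all intervals $I$, where $\alpha>0$. We will find a point of $E$ in $S_!(k)+S_!(k)$, which is a contradiction.

Take $C_0$ from Proposition 3.1, fix $B$ with $B^2\ge10(1+C_0)/\alpha$, and take the corresponding $C_1$.

**A regular subset of $E$.** Let $\varrho$ be small. Among the dyadic intervals of length at most $\varrho$, choose $D$ maximizing $\nu(D)/|D|^{2\alpha}$. Restrict $\nu$ to $D$ and normalize it. Then $\nu(I)\le(|I|/|D|)^{2\alpha}$ for all dyadic $I\subset D$.

Run through the dyadic $I\subset D$, visiting each infinitely often. At each visit, delete the mass on $I$ if it is less than $\frac14(|I|/|D|)^2$. Each $I$ causes a loss at most once, so the total loss is at most $\frac12$. For the limiting measure, every dyadic $I$ has mass either $0$ or at least $\frac14(|I|/|D|)^2$.

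Let $E_0$ be the set of points of $E\cap D$ lying in no dyadic interval of mass $0$. It carries the limiting measure. For $x\in E_0$ and $0<t'<t\le1$, the two bounds on masses show that
$$E_0\cap\big[x-t|D|,\,x+t|D|\big]\ \text{ contains }\gg t^2t'^{-2\alpha}\text{ points pairwise at least } t'|D| \text{ apart},\tag{4.1}$$
with an absolute constant.

**The initial word.** Put $h_*=-\log|D|$ and take $x_0\in E_0$. Run Shulga's algorithm for $x_0$ up to the first time $m$ with $h_m\ge h_*$, and let $\Lambda_0=r_m$. The digits obtained are at least $k$ by [14]. Since the $e_i$ decrease, (2.1) shows that they are at most $2e^{2\Lambda_0}$. By [6] they also satisfy $d_i\ge(i+1)/2$. Thus $m$ and $h_m$ are bounded in terms of $\Lambda_0$, and so $\Lambda_0\to\infty$ as $\varrho\to0$. We take $\varrho$ so small that $\Lambda_0$ is large enough for everything below.

After two idle moves we have a word with all digits at least $k$, of level $\Lambda_0\pm5$ at $x_0$, and of height between $h_*$ and $h_*+7\Lambda_0$.

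**The induction.** Let $\Lambda_i=B^i\Lambda_0$ and $L_i=C_1\Lambda_i^2/\log\Lambda_i$. Suppose that we have a word of length $m_i$ and level $\Lambda_i\pm5$ at some $x_i\in E_0$, with
$$h_*\le h_{m_i}\le h_*+\alpha L_i/5.\tag{4.2}$$
Apply (4.1) at $x_i$ with $t=e^{-2\alpha L_i/5}$ and $t'=e^{-L_i}$. This gives a set $X\subset E_0$ with at least $e^{\alpha L_i}$ points. By (4.2), the last three errors $e_{m_i-2},e_{m_i-1},e_{m_i}$ at any point of $X$ differ from their values at $x_i$ by at most $e^{-\alpha L_i/5}$. So the word has level $\Lambda_i\pm10$ on $X$. Also by (4.2), the values of $e_{m_i}$ on $X$ are $e^{-L_i}$-separated.

Proposition 3.1 gives an extension of length $m_{i+1}$ and level $\Lambda_{i+1}\pm5$ at some $x_{i+1}\in X$. Its height is at most $h_*+(1+C_0)L_i$. Since $L_{i+1}\ge B^2L_i/2$, the choice of $B$ shows that (4.2) holds for $i+1$.

**The limit.** The resulting infinite word defines two irrational numbers $\beta,\gamma\in S(k)$. The points $x_i$ converge to some $x\in E$, and $|x-x_i|\le2e^{-2\alpha L_i/5}|D|$. By (4.2) we get $|e_{m_i}(x)|\le1$. So $x$ is within $e^{-h_{m_i}}$ of the sum of the corresponding convergents of $\beta$ and $\gamma$. Hence $x=\beta+\gamma$.

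Properties 1–3 give $m_{i+1}-m_i\asymp\Lambda_i/\log\Lambda_i$. For large $i$ and $m_i\le m<m_{i+1}$ we therefore have $m\asymp\Lambda_i/\log\Lambda_i$, and
$$\log d_m\asymp\Lambda_i\asymp m\log m .$$
Thus $\beta,\gamma\in S_!(k)$, as required. ∎

*Proof of Corollary 1.2.* By Theorem 1.1 with $k=2$, the complement of $\mathbb Z+S_!(2)+S_!(2)$ has dimension zero. So for no real $x$ can it contain $x-E$. ∎

## 5. Faster growth

*Proof of Proposition 1.3.* Fix $n_0$. It suffices to treat $x=\beta+\gamma$, where $\beta=[a_1,a_2,\dots]$ and $\gamma=[b_1,b_2,\dots]$ satisfy $a_n,b_n\ge(n!)^C$ for $n\ge n_0$. Let $Y$ be large, and let $n(Y)$ be the largest $n$ with $(n!)^C\le Y$. Then $n(Y)\sim\log Y/(C\log\log Y)$.

Give $a_i$ the weight $q_{i-1}q_i$ and $b_i$ the weight $t_{i-1}t_i$. Among the partial quotients exceeding $Y$, choose one of least weight. By symmetry we may suppose it is $a_{n+1}$. Put $\eta=1/(q_nq_{n+1})$, and let $m$ be the largest index with $t_m^2\le1/\eta$.

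All of $a_1,\dots,a_n,b_1,\dots,b_m$ have weight less than $1/\eta$. So they are at most $Y$, and hence $n,m\le n(Y)$. Moreover,
$$\Big|x-\frac{p_n}{q_n}-\frac{s_m}{t_m}\Big|\le\eta+\frac{\sqrt\eta}{t_m}\le\frac{2\sqrt\eta}{t_m}\le\frac{2}{q_nt_m\sqrt Y}.$$

Since $q_n\ge a_1\cdots a_n$, the sum of $1/q_n$ over all words of length at most $n(Y)$ with entries at most $Y$ is at most
$$2(1+\log Y)^{n(Y)}=Y^{1/C+o(1)}.$$
The numbers $x$ are thus covered by intervals of total length $Y^{2/C-1/2+o(1)}$, which tends to $0$ as $Y\to\infty$. ∎

## 6. Final remarks and open problems

The proof draws all its entropy from the set $E$, so it says nothing about an individual number. In particular, it does not decide whether $\pi-3$ or $e-2$, two of the numerical examples in [14], lie in $S_!(2)+S_!(2)$.

**Problem 6.1.** Does every $x\in(0,1)$ belong to $S_!(2)+S_!(2)$?

The exponent $c$ for which our construction gives $a_n,b_n\ge(n!)^c$ for all large $n$ depends on $\alpha$, and it deteriorates as $\alpha\to0$.

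**Problem 6.2.** Is there a single $c>0$ that works for all $x$ outside a set of Hausdorff dimension zero?
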